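\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\Wlie}{\mathfrak{W}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sff}{\mathsf{f}}
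\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\shend}{\mathcal{E}\mathit{nd}}
\newcommand{\shom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}

\title{The coherent KLR sheaf, one term at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hase-Liu and Zhou recently built a coherent sheaf of algebras on a product of projective spaces whose sections over an affine chart form the KLR algebra of type $A$, and whose global sections form the core of the Elias--Qi $\sltwo$-action. We give a short proof of their theorem. We find the affine sections by stripping an operator down to its leading term with commutators, and the global sections by noting that the raising operator increases the order of a pole at infinity. We also reprove their two companion theorems, on Witt actions and on the affine cellular filtration.
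\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Khovanov--Lauda \cite{KL} and Rouquier \cite{Rou} attached a graded algebra $\CR_\alpha$ to each sum $\alpha$ of simple roots, in order to categorify half of a quantum group. This KLR algebra acts faithfully on a sum $\Pol$ of polynomial rings, linearly over a ring $\Sym$ of symmetric polynomials. In one color it is the nil-Hecke algebra, and a classical theorem says that it is all of $\End_{\Sym}(\Pol)$. Once two adjacent colors are present it is a proper subalgebra.

Further structure was found later. Kleshchev--Loubert--Miemietz (KLM) \cite{KLM} filtered the KLR algebras of type $A$ by affine cell ideals. Elias--Qi \cite{EQ} made $\sltwo$ act on $\CR_\alpha$ by derivations and studied the \emph{core} $\Cor_{\sltwo}(\CR_\alpha)$, the sum of all finite-dimensional submodules. Grlj--Lauda \cite{GL} gave an action of half of the Witt algebra on categorified quantum groups.

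Hase-Liu--Zhou \cite{HZ} recently accounted for the cell ideals, the $\sltwo$-action and the core with a single object, the sheaf of endomorphisms of a vector bundle $\CP$ which preserve a subsheaf $\CQ$. This has a precedent in the work of Ginzburg--Kapranov--Vasserot, who described the affine Hecke algebra as the stabilizer of a principal ideal in its polynomial representation, and also gave a sheaf version \cite[Theorems 2.2 and 4.4]{GKV}.

In this paper we give simpler proofs of the three main theorems of \cite{HZ}. The statements and the sheaves are due to Hase-Liu and Zhou, whose proofs are the only earlier ones known to us. We use none of their results.

\subsection{Main results}
The ground field is $\BC$, the type is $A_N$, and $\alpha=\sum_a n_a\alpha_a$. Put
\[X=\prod_a\BP^{n_a}\supset U=\prod_a\BA^{n_a}.\]
Section \ref{sec:spaces} recalls two $\SL_2$-equivariant locally free sheaves $\CQ\subset\CP$ on $X$, both pushed forward from line bundles on products of projective lines. One has $\CP(U)=\Pol$, and $Q=\CQ(U)$ is an explicit principal ideal of $\Pol$. Let $\CE\subset\shend(\CP)$ be the stabilizer of $\CQ$.

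\begin{maintheorem}[\ref{thm:affine}, \ref{thm:monoidal}, \ref{thm:sl2}, \ref{thm:core}]\label{thm:A}
The coherent sheaf of algebras $\CE$ has the following properties.
\begin{enumerate}
\item $\CE(U)=\{\phi\in\End_{\Sym}(\Pol):\phi(Q)\subseteq Q\}=\CR_\alpha$.
\item As $\alpha$ varies, the sheaves $\CE$ carry an $\SL_2$-equivariant, associative and unital monoidal product, which over $U$ is the usual monoidal product of KLR algebras.
\item The $\sltwo$-action that $\CE$ inherits from the line bundles on $\BP^1$ is, over $U$, the Elias--Qi action.
\item $\CE(X)=\Cor_{\sltwo}(\CR_\alpha)$.
\end{enumerate}
\end{maintheorem}

In \cite{HZ}, part (1) is a comparison of two graded dimensions. One is computed from the KLR basis, and the other is bounded using the nil-Hecke theorem. The argument of \cite{GKV} also begins by determining all operators linear over the invariants. We skip that stage. The stabilizer of $Q$ is closed under $\phi\mapsto\phi y_i-y_k\phi$, where the $y_k$ are the dots. If permutations are ordered \emph{lexicographically}, then one such commutator for each same-color inversion removes every term of $\phi$ but the leading one. Evaluating what remains on two vectors proves (1), with no gradings, and the nil-Hecke theorem comes out as a special case.

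Part (4) is proved in \cite{HZ} by exponentiating the action and applying the Borel fixed point theorem, by way of a general result on equivariant sheaves. Here it is one use of the Leibniz rule at the boundary. For (2), a resultant makes the product visibly well defined on all of $X$, so nothing has to be transported from $U$. Part (3) comes from one commutator formula. Since that formula holds for every vector field, it also describes the following actions.

\begin{maintheorem}[\ref{thm:witt}]\label{thm:B}
The Elias--Qi action extends to an action of the half-Witt algebra $\Wlie_{\ge-1}$ on $\CR_\alpha$. This extends in turn to an action of the Witt algebra $\Wlie$ on the algebra $\CR_\alpha^\times$ obtained by inverting the dots.
\end{maintheorem}

The last theorem concerns the KLM ideals $\CR_{\ge\pi}$, indexed by the root partitions $\pi_0>\dots>\pi_\ell$ of $\alpha$.

\begin{maintheorem}[\ref{thm:cell}, \ref{thm:witt}]\label{thm:C}
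There is an $\sltwo$-stable filtration $0\subset\CE_{\ge\pi_0}\subset\dots\subset\CE_{\ge\pi_\ell}=\CE$ with
\[\CE_{\ge\pi}(U)=\{\phi\in\End_{\Sym}(\Pol):\phi(Q)\subseteq Q_{\ge\pi}\}=\CR_{\ge\pi},\]
where $Q_{\ge\pi}\subseteq Q$ is defined by vanishing on an explicit union of diagonals. The resulting filtrations of $\CR_\alpha$ and $\CR_\alpha^\times$ are stable under $\Wlie_{\ge-1}$ and $\Wlie$ respectively.
\end{maintheorem}

The route to this theorem in \cite{HZ} studies the scheme structure of the strata and their preimages, and identifies the layers of $Q$ with standard modules. We only apply Burnside's theorem to the functions on a finite set of shuffles. The layers of $Q$ are then identified as a consequence, up to grading shift (Corollary \ref{cor:verma}).

\subsection{The motivating example on two strings}
Take $\alpha=2\alpha_1$, so that $\Pol=\BC[y_1,y_2]$ and the crossing is $\psi=(y_2-y_1)^{-1}(s-1)$, where $s$ swaps the variables. Suppose that $\phi=c+c's$, with $c,c'$ rational functions, preserves $\Pol$. Then so does
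\[\phi y_1-y_1\phi=(y_2-y_1)c's.\]
Applying this to $1$ shows that $g=(y_2-y_1)c'$ is a polynomial, and $\phi=g\psi+\phi(1)$ lies in $\CR_\alpha$.

Now take $\alpha=\alpha_1+\alpha_2$, where $Q$ is generated by $(y_1-y_2)e^{12}$ and $e^{21}$. Here the idempotents already separate the terms. A term $e^{12}cs$ sends $e^{21}$ to $ce^{12}$, so it preserves $Q$ only if $y_1-y_2$ divides $c$. This is just the factor carried by the crossing. Lemma \ref{lem:leading} makes these two observations for all inversions of a permutation at once.

\subsection{Outline}
Sections \ref{sec:recall} and \ref{sec:spaces} contain definitions and the results we quote. Theorem \ref{thm:A} is proved in Sections \ref{sec:sheaf}, \ref{sec:EQ} and \ref{sec:core}, and the only fact about $\CR_\alpha$ it needs is the faithfulness of $\Pol$. Sections \ref{sec:modules}, \ref{sec:cell} and \ref{sec:witt} prove Theorems \ref{thm:B} and \ref{thm:C}. The one-color case needs no separate treatment.

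\subsection{Acknowledgements}
Several ideas below are borrowed. Subtracting leading terms is the method of \cite[Theorem 2.5 and Lemma 2.8]{GKV}; see \cite[Section 3]{Li} for the leading-term formula in a setting that includes KLR algebras. The divisibility condition imposed by $Q$, the twist $\CL$ in the monoidal product, the operators $L_m$, and the ideas of looking at boundary poles and at general points of the strata all appear in \cite{HZ}. Our commutators are the device in the usual proof of Dedekind's lemma, and their products are Newton interpolation polynomials (compare \cite{LS}). The modules of Section \ref{sec:modules} are modeled on calibrated representations \cite{Ram} and on convolution products with generic spectral parameters \cite{KKK}. Lemma \ref{lem:words} is a case of a standard property of Lyndon words \cite{Lec,KR}.

\subsubsection*{AI disclosure} The proofs and the text of this paper were produced by a language model.

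\section{Recollections on KLR and KLM}\label{sec:recall}

\subsection{The KLR algebra}
Let $n=\sum_a n_a$, and let $\Seq$ be the set of words $\beta=(\beta_1,\dots,\beta_n)$ in which each color $a\in\{1,\dots,N\}$ occurs $n_a$ times. We view a point of
\[\wh U=\Seq\times\BA^n\]
as a list $p=(p_1,\dots,p_n)$ of colored points $p_k=(\beta_k,y_k)$. The group $S_n$ acts on lists and on words by $pw=(p_{w(1)},\dots,p_{w(n)})$. It acts on functions by ${}^w\!f(p)=f(pw)$, so that ${}^wy_k=y_{w(k)}$, and $wf={}^w\!f\,w$ as operators. Let $e^\beta$ be the indicator function of the component $\beta$, and put
\[\Pol=\CO(\wh U)=\bigoplus_\beta\BC[y_1,\dots,y_n]e^\beta,\qquad\Sym=\Pol^{S_n}.\]
For $k\ne l$ define elements of $\Pol$ by
\[
q_{kl}=\begin{cases}y_k-y_l&\text{where }\beta_l=\beta_k+1,\\1&\text{elsewhere,}\end{cases}
\qquad
\delta_{kl}=\begin{cases}y_l-y_k&\text{where }\beta_l=\beta_k,\\1&\text{elsewhere.}\end{cases}
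\]
Then ${}^wq_{kl}=q_{w(k)w(l)}$ and ${}^w\delta_{kl}=\delta_{w(k)w(l)}$. Write $s_k$ for the transposition of $k$ and $k+1$, and $\one$ for an indicator function, and set
\begin{equation}\label{eq:psi}
\psi_k=\delta_{k,k+1}^{-1}\bigl(q_{k,k+1}\,s_k-\one_{\beta_k=\beta_{k+1}}\bigr).
\end{equation}
This is a divided difference where the two colors agree and is $q_{k,k+1}s_k$ elsewhere. Hence it is a $\Sym$-linear operator on $\Pol$.

The idempotents $e^\beta$, dots $y_k$ and crossings $\psi_k$ define a faithful representation of the KLR algebra, by \cite[Section 2.3]{KL} and \cite[Section 3.2]{Rou}. We therefore regard $\CR_\alpha$ as \emph{the subalgebra of $\End_{\Sym}(\Pol)$ generated by $\Pol$ and the $\psi_k$}. Our signs are those of \cite{HZ}: on two strings, $y_1\psi_1-\psi_1y_2=1$ for the colors $(a,a)$, and $\psi_1^2=\pm(y_1-y_2)$ for the colors $(a,a\pm1)$.

\subsection{The derivations of Elias--Qi}
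The action of \cite[Section 4]{EQ} is given by three derivations $\mathbf d,\mathbf h,\mathbf z$ which kill the idempotents. The derivation $\mathbf h$ multiplies by the degree, which is $2$ for a dot and $-2,1,0$ for a crossing of equal, adjacent or distant colors. The other two are given by $\mathbf z(y_k)=1$, $\mathbf z(\psi_k)=0$, $\mathbf d(y_k)=y_k^2$ and, for $\psi=e^\beta\psi_k$,
\[
\mathbf d(\psi)=\begin{cases}-y_k\psi-\psi y_{k+1}&\text{if }\beta_{k+1}=\beta_k,\\ y_k\psi&\text{if }\beta_{k+1}=\beta_k\pm1,\\0&\text{otherwise.}\end{cases}
\]
As in \cite{HZ}, the standard basis $(\se,\sh,\sff)$ of $\sltwo$ acts by $(-\mathbf d,\mathbf h,\mathbf z)$.

\subsection{The cell ideals of KLM}
This subsection is not needed for Theorem \ref{thm:A}. Order words lexicographically, counting a smaller color as a \emph{larger} letter and a proper prefix as a smaller word. Inequalities between colors themselves keep their numerical meaning. The positive roots correspond to the words $[b,a]=(b,b-1,\dots,a)$, so that $(1)>(21)>(2)>(321)>\cdots$.

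A \emph{root partition} is a word $\pi\in\Seq$ which is the concatenation of a weakly decreasing list of words $[b,a]$, called its \emph{cables}. Let $\pi_0>\dots>\pi_\ell$ be the root partitions. Let $S^\pi\subseteq S_n$ be the set of permutations that are increasing on the positions of each cable. Let $\Lambda_\pi$ be the ring of polynomials in the last dots of the cables that are invariant under permuting equal cables. Finally, let $\CR_{\ge\pi}$ and $\CR_{>\pi}$ be the two-sided ideals generated by the $e^\sigma$ for root partitions $\sigma\ge\pi$ and $\sigma>\pi$ respectively.

\begin{theorem}[{\cite[Main Theorem and Section 5]{KLM}}]\label{thm:KLM}
The ideals $\CR_{\ge\pi}$ form an affine cell chain ending in $\CR_{\ge\pi_\ell}=\CR_\alpha$. For each $\pi$ there are elements $A_u,B_v\in\CR_\alpha$, indexed by $u,v\in S^\pi$, with
\[\CR_{\ge\pi}=\CR_{>\pi}+\sum_{u,v\in S^\pi}A_u\,\Lambda_\pi e^\pi B_v.\]
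\end{theorem}

One passes to the conventions of \cite{KLM} by negating all colors and dots. In the notation there, $A_u=\psi_uy_\pi$ and $B_v=e_\pi\psi_v^\tau$, but we will not need these formulas.

\section{The cover and its sheaves}\label{sec:spaces}

The definitions in this section are those of \cite{HZ}, except that we index the variables by position. Their $x_{a,i}$ is our $y_k$, where $k$ is the position of the $i$-th letter $a$.

\subsection{The spaces}
Identify $\BP^m$ with the space of effective divisors of degree $m$ on $\BP^1$, or equivalently of nonzero binary forms of degree $m$ up to scalar. Forgetting the order of a list of colored points gives an $\SL_2$-equivariant map
\[\varpi\colon\wh Y=\Seq\times(\BP^1)^n\longrightarrow X.\]
It is finite, and it is flat because its source and target are smooth of dimension $n$. The chart $U$ consists of the divisors avoiding $\infty$. Thus $\varpi^{-1}(U)=\wh U$ and $\CO(U)=\Sym$.

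\subsection{The sheaves}
Define locally constant functions and a divisor on $\wh Y$ by
\[
\chi_{kl}=\one_{\beta_k=\beta_l}-\one_{\beta_k=\beta_l+1},\qquad
d_k=\sum_{l>k}\chi_{kl},\qquad
D=\sum_{k<l}\{\beta_l=\beta_k+1,\ y_k=y_l\}.
\]
Put
\[\wh\CP=\CO(d_1,\dots,d_n),\qquad\wh\CQ=\wh\CP(-D),\qquad\CP=\varpi_*\wh\CP,\qquad\CQ=\varpi_*\wh\CQ.\]
Then $\CQ\subset\CP$ are locally free and $\SL_2$-equivariant. We trivialize $\CO(1)$ over $\BA^1$ by a section vanishing at $\infty$. This gives
\[\CP(U)=\Pol,\qquad \CQ(U)=Q=q\Pol,\qquad\text{where }q=\prod_{k<l}q_{kl}.\]
The components of $q$ are the polynomials called $Q_\beta$ in \cite{HZ}.

\section{The KLR sheaf}\label{sec:sheaf}

The stabilizer of $\CQ$ is
\[\CE=\ker\bigl(\shend(\CP)\to\shom(\CQ,\CP/\CQ)\bigr).\]
It is a coherent, torsion-free, $\SL_2$-equivariant sheaf of algebras. Since $U$ is affine, $\CE(U)$ is the algebra
\[E=\{\phi\in\End_{\Sym}(\Pol):\phi(Q)\subseteq Q\}.\]

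\subsection{The affine sections}

\begin{theorem}\label{thm:affine}
We have $E=\CR_\alpha$.
\end{theorem}

Let $F$ be the fraction field of $\Sym$. The algebra $K=\Pol\otimes_{\Sym}F=\bigoplus_\beta\BC(y_1,\dots,y_n)e^\beta$ has dimension $n!$ over $F$. By Dedekind's lemma on each component, the $n!$ permutations are linearly independent over $K$, so they form a $K$-basis of $\End_F(K)$. Hence each $\phi\in E$ is uniquely a sum $\sum_w c_ww$ with $c_w\in K$.

Order $S_n$ by comparing the lists $(w(1),\dots,w(n))$ in the usual lexicographic order. Let
\[\Inv(w)=\{(k,l):k<l,\ w^{-1}(k)>w^{-1}(l)\},\]
and let $q_w$, $\bar q_w$, $\delta_w$ be the products of $q_{kl}$, $q_{lk}$, $\delta_{kl}$ over $(k,l)\in\Inv(w)$. Comparing the factors of ${}^wq$ and $q$ gives
\begin{equation}\label{eq:wq}
{}^wq/q=\bar q_w/q_w.
\end{equation}
On each component $q_w$ and $\bar q_w$ are coprime, since at most one of $q_{kl}$ and $q_{lk}$ differs from $1$ there.

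\begin{lemma}\label{lem:leading}
If $\phi=\sum_{v\le w}c_vv$ lies in $E$, then $c_w\in(q_w/\delta_w)\Pol$.
\end{lemma}

\begin{proof}
Fix $\gamma\in\Seq$. Since $E$ is an algebra containing $\Pol$, it is closed under the operations
\[\phi\longmapsto e^\gamma\phi\,e^{\gamma w}\qquad\text{and}\qquad\phi\longmapsto\phi\,y_i-y_k\,\phi.\]
The first replaces $c_v$ by $e^\gamma c_v$ if $\gamma v=\gamma w$, and by $0$ otherwise. The second multiplies $c_v$ by $y_{v(i)}-y_k$. Apply the first operation. Then, for each $(k,l)\in\Inv(w)$ with $\gamma_k=\gamma_l$, apply the second with $i=w^{-1}(l)$. The coefficient of $w$ becomes $b=e^\gamma\delta_wc_w$.

No other term survives. Indeed, suppose that $v<w$ and $\gamma v=\gamma w$. Let $i$ be the first place where $v$ and $w$ differ, and put $k=v(i)$ and $l=w(i)$. Then $k<l$ and $\gamma_k=\gamma_l$. Moreover $k$ is not among $w(1),\dots,w(i)$, so $(k,l)\in\Inv(w)$. The operation for this pair multiplies $c_v$ by $y_{v(i)}-y_k=0$.

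Thus $bw\in E$. Evaluating $bw$ on $1$ gives $b\in\Pol$. Evaluating it on $q$ gives $b\bar q_w\in q_w\Pol$ by \eqref{eq:wq}, so $b\in q_w\Pol$ by coprimality. Now sum over $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
By \eqref{eq:psi} and \eqref{eq:wq},
\begin{equation}\label{eq:twist}
q^{-1}\psi_k\,q=\delta_{k,k+1}^{-1}\bigl(q_{k+1,k}\,s_k-\one_{\beta_k=\beta_{k+1}}\bigr).
\end{equation}
This preserves $\Pol$ for the same reason as $\psi_k$ does. So $\psi_k$ preserves $Q$, and $\CR_\alpha\subseteq E$.

For each $w$ choose a reduced word $s_{i_1}\cdots s_{i_m}$ and put $\psi_w=\psi_{i_1}\cdots\psi_{i_m}$. Expanding by \eqref{eq:psi} gives
\[\psi_w\in(q_w/\delta_w)\,w+\sum_{v<w}Kv.\]
Here we use that the pairs $s_{i_1}\cdots s_{i_{j-1}}(i_j,i_j+1)$ enumerate $\Inv(w)$, and that a proper subword is below $w$ in the Bruhat order, hence also lexicographically. Now let $\phi=\sum_{v\le w}c_vv\in E$. By Lemma \ref{lem:leading} there is $g\in\Pol$ such that $\phi-g\psi_w\in E$ involves only permutations $v<w$. Induction on $w$ gives $\phi\in\CR_\alpha$.
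\end{proof}

\begin{remark}
The same proof works for any quiver without loops or $2$-cycles. One takes $q_{kl}=(y_k-y_l)^m$, where $m$ is the number of arrows from $\beta_k$ to $\beta_l$.
\end{remark}

\subsection{The monoidal product}
Let $\alpha''=\alpha+\alpha'$, and mark the objects attached to $\alpha'$ and $\alpha''$ with one and two primes. Let $c\colon X\times X'\to X''$ add divisors color by color.

\begin{theorem}\label{thm:monoidal}
There are $\SL_2$-equivariant multiplicative morphisms $c_*(\CE\boxtimes\CE')\to\CE''$ which over $U''$ give horizontal concatenation $\CR_\alpha\otimes\CR_{\alpha'}\to\CR_{\alpha''}$. They are associative, and the sheaf $\BC$ attached to $\alpha=0$ is their unit.
\end{theorem}

\begin{proof}
Concatenating lists identifies $\wh Y\times\wh Y'$ with a union of components of $\wh Y''$, on which $\varpi''=c\circ(\varpi\times\varpi')$. Both $\wh\CP''$ and $D''$ are made of one contribution for each pair $k<l$. The pairs within one list contribute $\wh\CP\boxtimes\wh\CP'$ and $D+D'$. The pairs $k\le n<l$ contribute the pullbacks from $X\times X'$ of
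\[\CL=\bigotimes_a\CO_{\BP^{n_a}}(n_a'-n_{a-1}')\qquad\text{and}\qquad C=\operatorname{div}\prod_{a<N}\Res(F_a,F'_{a+1}),\]
where $n'_0=0$ and $F_a,F_a'$ are the binary forms of color $a$. This is because $\CO_{\BP^m}(1)$ pulls back equivariantly to $\CO(1,\dots,1)$, and because a resultant is the product of the differences of roots. By the projection formula, the corresponding direct summand of the pair $\CQ''\subset\CP''$ is
\[c_*\bigl((\CQ\boxtimes\CQ')\otimes\CL(-C)\bigr)\subset c_*\bigl((\CP\boxtimes\CP')\otimes\CL\bigr).\]
The sheaf $\CE\boxtimes\CE'$ acts $\CO_{X\times X'}$-linearly on $\CP\boxtimes\CP'$ and preserves $\CQ\boxtimes\CQ'$. So $c_*(\CE\boxtimes\CE')$ acts on the displayed pair. Letting it act by zero on the complementary summand defines the morphism, and every step is equivariant.

We have $c^{-1}(U'')=U\times U'$. There $\phi\otimes\phi'$ acts on $\Pol\otimes\Pol'\subseteq\Pol''$ by $\phi$ on the first $n$ strings and by $\phi'$ on the rest, which is horizontal concatenation. The associativity and unit identities therefore hold on a dense open set. They hold everywhere because their targets are torsion-free.
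\end{proof}

\section{Modules on sets of shuffles}\label{sec:modules}

Let $\pi$ be a root partition with $r$ cables, and let $z\in\BC^r$. Let $p_\pi(z)\in\wh U$ be the list with color word $\pi$ whose coordinates on the $j$-th cable all equal $z_j$. Its \emph{shuffles} are the rearrangements that keep each cable in order. They form the set
\[\Omega_\pi(z)=\{p_\pi(z)u^{-1}:u\in S^\pi\}.\]
Call $z$ \emph{general} if its coordinates are distinct. In that case the $n$ colored points are distinct, so the space $M_\pi(z)$ of functions on $\Omega_\pi(z)$ is a quotient of $\Pol$ of dimension $|S^\pi|$. We identify $Q$ with $\Pol$ by dividing by $q$, so that $\phi\in\CR_\alpha$ acts as $\wt\phi=q^{-1}\phi q$.

\begin{lemma}\label{lem:simple}
For general $z$, this action descends to $M_\pi(z)$ and makes it a simple $\CR_\alpha$-module.
\end{lemma}

\begin{proof}
Let $p\in\Omega_\pi(z)$, so that $\delta_{k,k+1}(p)\ne0$. By \eqref{eq:twist}, $(\wt\psi_kg)(p)$ is a linear combination of $g(p)$ and $g(ps_k)$. The coefficient of $g(ps_k)$ vanishes exactly when $q_{k+1,k}(p)=0$. This happens exactly when $p_k$ and $p_{k+1}$ lie on the same cable, that is, when $ps_k\notin\Omega_\pi(z)$. So the action descends.

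A submodule is stable under multiplication by all functions, so it is spanned by indicator functions of points. By the previous paragraph, the set of these points is closed under swapping neighbors that lie on different cables. Such swaps connect any two shuffles.
\end{proof}

\begin{lemma}\label{lem:words}
Let $z$ be general. On $M_\pi(z)$ we have $e^\beta=0$ for $\beta>\pi$, and $fe^\pi=f(z)e^\pi$ for $f\in\Lambda_\pi$.
\end{lemma}

\begin{proof}
It is enough to show that a shuffle whose word is $\ge\pi$ only permutes equal cables, keeping each in one piece. Let $[b,a]$ be the first cable of $\pi$. Every cable starts with a color $\ge b$. So the shuffle must start with the first point of a cable $[b,a']$, and $a'\ge a$ because $[b,a]$ is the largest cable.

Suppose the shuffle starts with the points $b,\dots,c+1$ of this cable, where $a\le c<b$. Its next color is at most $c$, since its word is $\ge\pi$. No cable starts with such a color, so the next point continues the same cable. Hence $a'=a$, and the shuffle starts with a whole copy of $[b,a]$. Remove this copy and induct on the number of cables.
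\end{proof}

\section{The geometric cell ideals}\label{sec:cell}

Let $\wh Y_\pi\subseteq\wh Y$ be the closure of $\bigcup_z\Omega_\pi(z)$. It is a union of partial diagonals, one for each $u\in S^\pi$. So it is $\SL_2$-stable, and the points with $z$ general are dense in it. Let $\wh\CI_{<\pi}$ be the ideal sheaf of the reduced union $\bigcup_{\tau<\pi}\wh Y_\tau$. Following \cite{HZ}, put
\[\CQ_{\ge\pi}=\varpi_*(\wh\CI_{<\pi}\wh\CQ),\qquad Q_{\ge\pi}=\CQ_{\ge\pi}(U),\qquad\CE_{\ge\pi}=\{\phi\in\shend(\CP):\phi(\CQ)\subseteq\CQ_{\ge\pi}\}.\]
The $\CE_{\ge\pi}$ form an $\SL_2$-equivariant coherent filtration ending in $\CE_{\ge\pi_\ell}=\CE$.

\begin{theorem}\label{thm:cell}
We have $\CE_{\ge\pi}(U)=\{\phi\in\End_{\Sym}(\Pol):\phi(Q)\subseteq Q_{\ge\pi}\}=\CR_{\ge\pi}$.
\end{theorem}

\begin{proof}
The first equality holds because $U$ is affine. By Theorem \ref{thm:affine} and density, the middle term consists of the $\phi\in\CR_\alpha$ that kill $M_\tau(z)$ for all $\tau<\pi$ and all general $z$. Since $\CR_{\ge\pi_\ell}=\CR_\alpha$, it is enough to prove the following for each root partition $\tau$:
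\[\CR_{>\tau}=\{\phi\in\CR_{\ge\tau}:\phi\text{ kills }M_\tau(z)\text{ for all general }z\}.\]
The inclusion $\subseteq$ is Lemma \ref{lem:words}.

For the converse, fix a general $z$. By Lemma \ref{lem:simple} and Burnside's theorem, $\CR_\alpha$ maps onto the simple algebra $\End_\BC M_\tau(z)$. The ideal $\CR_{\ge\tau}$ also maps onto it, because $e^\tau$ acts nontrivially. By Theorem \ref{thm:KLM}, any $\phi\in\CR_{\ge\tau}$ can be written as
\[\phi\equiv\sum_{u,v\in S^\tau}A_uf_{uv}e^\tau B_v\pmod{\CR_{>\tau}},\qquad f_{uv}\in\Lambda_\tau,\]
and by Lemma \ref{lem:words} it acts as $\sum f_{uv}(z)A_ue^\tau B_v$. So the $|S^\tau|^2$ operators $A_ue^\tau B_v$ span $\End_\BC M_\tau(z)$. That space has dimension $|S^\tau|^2$, so they are a basis. Hence $\phi$ kills $M_\tau(z)$ only if every $f_{uv}(z)$ is zero. If this holds for all general $z$, then every $f_{uv}$ is zero and $\phi\in\CR_{>\tau}$.
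\end{proof}

The translates of $U$ cover $X$, so each $\CE_{\ge\pi}$ is a sheaf of two-sided ideals. We can also read off the layers of $Q$, although nothing below depends on this. Let $Q_{>\pi}$ be the term of the filtration preceding $Q_{\ge\pi}$, with $Q_{>\pi_0}=0$.

\begin{corollary}\label{cor:verma}
Up to a grading shift, $Q_{\ge\pi}/Q_{>\pi}$ is the left cell module $\Delta_\pi$ of \cite{KLM}.
\end{corollary}

\begin{proof}
Let $\beta=N^{n_N}\cdots1^{n_1}$, so that $e^\beta=qe^\beta\in Q$. Define $\lambda\colon\Pol\to\Sym$ by $\lambda(f)=(\prod_an_a!)^{-1}\sum_w{}^w(e^\beta f)$. It is $\Sym$-linear and $\lambda(e^\beta)=1$. By Theorem \ref{thm:cell}, $\varepsilon=e^\beta\lambda$ is an idempotent of $\CR_\alpha$, of degree zero, and $g\mapsto g\lambda$ identifies $Q_{\ge\pi}$ with $\CR_{\ge\pi}\varepsilon$.

By \cite[Main Theorem]{KLM}, the bimodule $\CR_{\ge\pi}/\CR_{>\pi}$ is $\Delta_\pi\otimes_{\Lambda_\pi}\Delta_\pi'$. Both factors are graded free of rank $|S^\pi|$ over $\Lambda_\pi$, and $A_ufe^\pi B_v$ is $f$ times the tensor product of the basis vectors indexed by $u$ and $v$. Thus $Q_{\ge\pi}/Q_{>\pi}\cong\Delta_\pi\otimes_{\Lambda_\pi}\Delta_\pi'\varepsilon$, where $\Delta'_\pi\varepsilon$ is graded projective and hence free. The last proof identifies the fiber of the bimodule at a general $z$ with $\End_\BC M_\pi(z)$. So the rank of $\Delta_\pi'\varepsilon$ is the rank of $\varepsilon$ on $M_\pi(z)$. This rank is one: the image is spanned by the function $e^\beta$, and some shuffle has word $\beta$.
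\end{proof}

\section{Action by vector fields}

For a Laurent polynomial $\xi(y)$, consider the operators on $K$
\[\partial_\xi=\sum_k\xi(y_k)\frac{\partial}{\partial y_k},\qquad\rho(\xi)=\partial_\xi-\frac12\sum_kd_k\,\xi'(y_k).\]
The derivation $\partial_\xi$ commutes with $S_n$, and $[\rho(\xi),g]=\partial_\xi(g)$ for $g\in K$.

\subsection{The Elias--Qi action}\label{sec:EQ}
On $\CO(d)$ over $\BA^1$, the elements $\se,\sh,\sff$ act by the classical operators $-y^2\partial_y+d\,y$, $2y\partial_y-d$ and $\partial_y$. So they act on $\CP(U)$ by $\rho(-y^2)$, $\rho(2y)$ and $\rho(1)$, and on $\CE(U)$ by commutators with these.

\begin{theorem}\label{thm:sl2}
This action of $\sltwo$ on $\CE(U)=\CR_\alpha$ is the Elias--Qi action.
\end{theorem}

\begin{proof}
We compute with an arbitrary $\xi$. First, $[\rho(\xi),e^\beta]=0$ and $[\rho(\xi),y_k]=\xi(y_k)$. Next, $s_k$ permutes the terms of $\sum_jd_j\xi'(y_j)=\sum_{j<l}\chi_{jl}\xi'(y_j)$ other than the one with $(j,l)=(k,k+1)$. Hence
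\[[\rho(\xi),s_k]=\tfrac12\bigl(\chi_{k+1,k}\,\xi'(y_{k+1})-\chi_{k,k+1}\,\xi'(y_k)\bigr)s_k.\]
Put $\theta=(\xi(y_k)-\xi(y_{k+1}))/(y_k-y_{k+1})$ and $\psi=e^\beta\psi_k$. The Leibniz rule applied to \eqref{eq:psi} gives
\begin{equation}\label{eq:action}
[\rho(\xi),\psi]=\begin{cases}
-\theta\psi+\frac12[\xi'(y_{k+1}),\psi]&\text{if }\beta_{k+1}=\beta_k,\\[2pt]
\bigl(\theta-\frac12\xi'(y_{k+1})\bigr)\psi&\text{if }\beta_{k+1}=\beta_k+1,\\[2pt]
\frac12\xi'(y_k)\psi&\text{if }\beta_{k+1}=\beta_k-1,\\[2pt]
0&\text{otherwise.}
\end{cases}
\end{equation}
In the first case we used $[\xi'(y_{k+1}),\psi]=\frac{\xi'(y_k)-\xi'(y_{k+1})}{y_k-y_{k+1}}e^\beta s_k$. For $\xi=y^2,\,2y,\,1$ we have $\theta=y_k+y_{k+1},\,2,\,0$, and the formulas become those defining $\mathbf d,\mathbf h,\mathbf z$.
\end{proof}

\subsection{The Witt actions}\label{sec:witt}
Since the $d_k$ are locally constant, $[\rho(\xi),\rho(\eta)]=\rho(\xi\eta'-\eta\xi')$. So the operators $L_m=\rho(-y^{m+1})$ satisfy $[L_m,L_{m'}]=(m-m')L_{m+m'}$. These are the relations of $\Wlie$, and $\Wlie_{\ge-1}$ is spanned by the $L_m$ with $m\ge-1$.

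Inverting all the dots is the same as inverting their product, which lies in $\Sym$ and is central. Therefore $\CR_\alpha^\times=\CE(U^\times)$, where $U^\times\subseteq U$ is the affine open set $y_1\cdots y_n\ne0$.

\begin{theorem}\label{thm:witt}
Commutators with the $L_m$ define actions by derivations of $\Wlie_{\ge-1}$ on $\CR_\alpha$ and of $\Wlie$ on $\CR_\alpha^\times$. They extend the Elias--Qi action, are given on crossings by \eqref{eq:action}, and preserve $\CE_{\ge\pi}(U)$ and $\CE_{\ge\pi}(U^\times)$ respectively.
\end{theorem}

\begin{proof}
Let $\xi$ be a polynomial. If $\phi$ is $\Sym$-linear then so is $[\rho(\xi),\phi]$, by the Jacobi identity, because $\partial_\xi$ preserves $\Sym$. Also, $\partial_\xi(y_k-y_l)$ is a multiple of $y_k-y_l$. On each component, $Q$ and $Q_{\ge\pi}$ are built from the ideals $(y_k-y_l)$ by sums, products and intersections. So they are stable under $\partial_\xi$, and hence under $\rho(\xi)$. It follows that $[\rho(\xi),-]$ preserves $\CE(U)$ and $\CE_{\ge\pi}(U)$. Over $U^\times$ the same argument applies to every Laurent polynomial $\xi$. The remaining claims were shown in the proof of Theorem \ref{thm:sl2}.
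\end{proof}

\section{The core has no poles}\label{sec:core}

\begin{theorem}\label{thm:core}
Restriction to $U$ identifies $\CE(X)$ with $\Cor_{\sltwo}(\CR_\alpha)$.
\end{theorem}

The reason is that the vector field $\se$ is generically transverse to the boundary of $U$.

\begin{lemma}\label{lem:pole}
Let $\CV$ be an $\SL_2$-equivariant vector bundle on $X$, and let $s\in\CV(U)$. If $s,\se s,\se^2s,\dots$ span a finite-dimensional space, then $s$ extends to $X$.
\end{lemma}

\begin{proof}
Since $X$ is smooth, it suffices to show that $s$ has no pole along any component $H$ of $X\setminus U$. Such an $H$ is given by $T_0=0$ on a factor $\BP^m$ with $m=n_a\ge1$. Here the homogeneous coordinates are chosen so that $T_i/T_0$ is the $i$-th elementary symmetric function of the points $x_1,\dots,x_m$ of color $a$. At the generic point of $H$, the function $t=T_0/T_m=(x_1\cdots x_m)^{-1}$ is a uniformizer, and
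\[\se(t)=-\sum_ix_i^2\frac{\partial t}{\partial x_i}=(x_1+\dots+x_m)\,t=T_1/T_m\]
is a unit. Suppose that $s=t^{-j}s_0$ with $j\ge1$, where $s_0$ is regular and nonvanishing at that point. Then
\[\se s=t^{-j-1}\bigl(-j\,\se(t)\,s_0+t\,\se s_0\bigr)\]
has a pole of order exactly $j+1$, since $\se s_0$ is regular. So the sections $s,\se s,\se^2s,\dots$ have poles of distinct orders and are linearly independent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
The sheaf $\CE$ is coherent, torsion-free and equivariant, and $X$ is projective. So $\CE(X)$ is a finite-dimensional $\sltwo$-submodule of $\CE(U)=\CR_\alpha$.

Conversely, let $\phi$ lie in a finite-dimensional submodule. Apply Lemma \ref{lem:pole} to $\shend(\CP)$ and to $\shend(\CQ)$. It extends $\phi$ to an endomorphism of $\CP$, and $\phi|_Q$ to an endomorphism of $\CQ$. The two resulting maps $\CQ\to\CP$ agree on $U$, hence on $X$. So the extension of $\phi$ preserves $\CQ$ and lies in $\CE(X)$.
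\end{proof}

\end{document}
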